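# Stability of $H^i(\Gamma_{n,s})$ without spectral sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saied proved that $H^i(\Gamma_{n,\bullet})$ is a finitely generated FI-module of weight at most $i$ and stability degree at most $n$. We give a short proof that treats all ranks $n\ge1$ at once. After one marked point is added, an explicit chain map computes the cohomology. The original module is then recovered as a kernel, because marked points can be doubled. The proof uses no spectral sequence, no Schur–Weyl duality and no theorem about FI-modules.

## 1. The theorem

Let $\Gamma_{n,s}$ be the group of self-homotopy equivalences of a finite connected graph of rank $n$ that fix $s$ marked points, modulo homotopies fixing those points. Thus $\Gamma_{n,0}=\operatorname{Out}(F_n)$ and $\Gamma_{n,1}=\operatorname{Aut}(F_n)$. Unless other coefficients are shown, (co)homology is taken over a field $k$ of characteristic zero.

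An *FI-module* $U$ is a functor from finite sets and injections to $k$-vector spaces [CEF]. Write $U_s=U(\{1,\dots,s\})$.

- $U$ is *generated in degree $\le d$* if each $U(S)$ is spanned by the images of the $U(T)$ with $T\subseteq S$ and $|T|\le d$. It is *finitely generated* if this holds for some $d$ and every $U(S)$ is finite-dimensional.
- $U$ has *weight $\le d$* if, for every $s$, each irreducible constituent of the $\mathfrak S_s$-module $U_s$ has a Young diagram whose first row has length at least $s-d$.
- $U$ has *stability degree $\le t$* if the natural map $(U_{a+s})_{\mathfrak S_s}\to(U_{a+s+1})_{\mathfrak S_{s+1}}$ of coinvariants is an isomorphism for all $a\ge0$ and $s\ge t$. Here the symmetric groups fix the first $a$ points.

Forgetting and relabelling marked points makes $V=H^i(\Gamma_{n,\bullet})$ an FI-module.

**Theorem** (Saied [S, Theorem B]). *For all $n,i\ge0$, the FI-module $V$ is finitely generated, of weight $\le i$ and stability degree $\le n$.*

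The phrases "weight $i$" and "stability degree $n$" in [S] denote these upper bounds.

For a partition $\lambda$ and $s\ge|\lambda|+\lambda_1$, let $P(\lambda)_s$ be the irreducible $\mathfrak S_s$-module with partition $(s-|\lambda|,\lambda_1,\lambda_2,\dots)$.

**Corollary** ([S, Theorem A and Corollary 1.1]). *The sequence $V_s$ is uniformly representation stable for $s\ge n+i$. That is, in this range $V_s\to V_{s+1}$ is injective, its image generates $V_{s+1}$ under $\mathfrak S_{s+1}$, and the multiplicities of the $P(\lambda)_s$ in $V_s$ do not depend on $s$. In the same range, the character of $V_s$ is a single polynomial in $\mathbb Q[X_1,\dots,X_i]$, where $X_j$ counts $j$-cycles.*

### Previous work

Conant, Hatcher, Kassabov and Vogtmann [CHKV] computed $V_s$ for $n\le2$. They also deduced representation stability for all $n$, in the range $s\ge3i$, from work of Jiménez Rolland [JR]. The range $s\ge n+i$ is due to Saied, and his is the only proof of the theorem that I know.

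For $n\ge2$, he takes the Leray–Serre spectral sequence of $F_n^s\to\Gamma_{n,s}\to\operatorname{Out}(F_n)$. He decomposes its second page into free FI-modules $M(\lambda)$ by Schur–Weyl duality and quotes three results of [CEF] about these modules. He then follows injectivity and surjectivity degrees through all pages and through the final filtration. Rank one needs a separate argument, which uses the computation and the splitting results of [CHKV].

### What is new

The contribution is the proof, which removes all of those steps. The main point is that, on nonempty sets, $V$ is the kernel of a map from its first shift to its second shift (Lemma 1). This lets us work over $\operatorname{Aut}(F_n)$ with no loss in the bounds. There the extension splits, rank one is not exceptional, and the bound $n$ comes from $\Lambda^j k^n=0$ for $j>n$. The proof also gives the explicit generation degree $\le i+1$.

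The ingredients have precedents, although we prove each of them here.

- The semidirect product (3) is in Bestvina–Feighn [BF, §2.5].
- Doubling a marked point appears in [CHKV, Proposition 1.2]. Carter and Ward [CW] study the cohomology in ranks one and two as a functor on all maps of finite sets.
- Lemma 1 is an instance of the split equalizer argument of descent theory.
- Lemma 2 uses the tensor power argument familiar from Nakaoka's work on wreath products [N]. Lindell [L, Lemma 4.2] proves the corresponding degeneration statement by formality, in his study of the limit $n\to\infty$.

Apart from textbook facts, we use one result, and only to see that the spaces $V_s$ are finite-dimensional.

**Finiteness** (Culler–Vogtmann [CV]). *The group $\operatorname{Out}(F_n)$ is of type $FP_\infty$.*

Hence so is $\operatorname{Aut}(F_n)$, an extension of it by a finitely generated free group. So both groups have finite-dimensional cohomology in each degree, with any finite-dimensional coefficients.

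## 2. Proof of the theorem

The groups $\Gamma_{0,s}$ are trivial, so the theorem and corollary are clear for $n=0$. Fix $n\ge1$ and $i\ge 0$, and put
$$F=F_n,\qquad A=\operatorname{Aut}(F),\qquad H=H^1(F)\cong k^n .$$

### The groups

For a finite set $S$, take the rose with $n$ petals and attach at its vertex one hair for each element of $S$. Mark the tips of the hairs. Let $\Gamma_S$ be the resulting copy of $\Gamma_{n,|S|}$, so that $V(S)=H^i(\Gamma_S)$.

For $x,y\in S$, collapsing the hairs identifies the homotopy classes of paths from $x$ to $y$ with $F$. An element of $\Gamma_S$ acts on paths and respects concatenation. It therefore gives bijections $g_{xy}\colon F\to F$ with
$$g_{xy}(u)\,g_{yz}(v)=g_{xz}(uv)\qquad(x,y,z\in S;\ u,v\in F).\tag{1}$$

*For $S\neq\emptyset$, this identifies $\Gamma_S$ with the group of all families of bijections satisfying (1), under componentwise composition.*

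To see this, pick $o\in S$. Given such a family, put $\alpha=g_{oo}\in A$ and $w_x=g_{xo}(1)$, so that $w_o=1$. By (1), $g_{xy}(u)w_y=g_{xo}(u)=w_x\alpha(u)$. Hence
$$g_{xy}(u)=w_x\,\alpha(u)\,w_y^{-1}.\tag{2}$$
Conversely, any $\alpha\in A$ and any $(w_x)_{x\ne o}$ define a family by (2).

Now collapse the hair at $o$, so that the marked points are exactly the vertices. A self-map fixing them is determined, up to homotopy fixing them, by the path classes of the images of the edges. These classes can be chosen freely. The petals give an endomorphism $\alpha$ of $F$, and the hairs give the $w_x$. The map is a homotopy equivalence exactly when $\alpha$ is invertible. This proves the identification.

It follows that **every** map of sets $f\colon T\to S$, injective or not, induces a homomorphism
$$f^*\colon\Gamma_S\to\Gamma_T,\qquad (f^*g)_{xy}=g_{f(x)f(y)}.$$
For $T=\emptyset\ne S$, send $g$ to the class of $g_{xx}$ in $\operatorname{Out}(F)$, which by (2) does not depend on $x$. Since the rose is fixed throughout, no choices are involved, and these homomorphisms respect composition. Thus $V$ is a functor on all maps of finite sets.

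For injective $f$, the homomorphism $f^*$ forgets and relabels marked points. So the underlying FI-module is that of [S].

Finally, composition in the coordinates (2) is $(w,\alpha)(w',\alpha')=(w\,\alpha(w'),\alpha\alpha')$. For any finite set $S$ and a new point $o$, we therefore have
$$\Gamma_{S\sqcup\{o\}}\cong F^S\rtimes A,\qquad\text{naturally in }S.\tag{3}$$

### Step 1: $V$ is a kernel

Define FI-modules
$$W(S)=V(S\sqcup\{o\}),\qquad W'(S)=V(S\sqcup\{o,o'\}).$$
Let $\iota\colon S\to S\sqcup\{o\}$ be the inclusion. Let $j,j'\colon S\sqcup\{o\}\to S\sqcup\{o,o'\}$ be the maps that fix $S$ and send $o$ to $o$ and to $o'$, respectively.

**Lemma 1.** *The sequence*
$$0\longrightarrow V(S)\xrightarrow{\ \iota_*\ }W(S)\xrightarrow{\ j_*-j'_*\ }W'(S)$$
*is natural in $S$, and is exact for $S\neq\emptyset$.*

*Proof.* The maps $\iota,j,j'$ are natural in $S$, and $j\iota=j'\iota$. Choose $x\in S$. Let $r\colon S\sqcup\{o\}\to S$ send $o$ to $x$, and let $\rho\colon S\sqcup\{o,o'\}\to S\sqcup\{o\}$ send $o'$ to $x$. Both maps fix all other points. Then
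$$r\iota=\mathrm{id},\qquad \rho j=\mathrm{id},\qquad \rho j'=\iota r .$$
So $\iota_*$ is injective. If $j_*v=j'_*v$, then applying $\rho_*$ gives $v=\iota_*r_*v$. ∎

### Step 2: computing $W$

**Lemma 2.** *There is an isomorphism of FI-modules*
$$W(S)\cong\bigoplus_{q=0}^{i}H^{i-q}\bigl(A;H^q(F^S)\bigr).$$

*Proof.* The group $A$ acts cellularly on the bar construction $BF$, fixing its only vertex. Let $C$ be the cellular chain complex of $BF$, so that $C_0=k$ and every $1$-chain is a cycle. Let $L=H_0(F)\oplus H_1(F)$, in degrees $0$ and $1$, with zero differential.

Define $\pi\colon C\to L$ by taking homology classes in degrees $0$ and $1$, and by zero in higher degrees. This is an $A$-equivariant chain map. It is a quasi-isomorphism because a free group has no homology above degree one.

By (3), $EA\times_A(BF)^S$ is a classifying space for $\Gamma_{S\sqcup\{o\}}$, naturally in $S$. Its cellular chain complex is $P\otimes_A C^{\otimes S}$, where $P=C_*(EA)$ is a free resolution of $k$ over $kA$. Consider
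$$1\otimes\pi^{\otimes S}\colon\ P\otimes_A C^{\otimes S}\longrightarrow P\otimes_A L^{\otimes S}.$$
By the Künneth theorem, $\pi^{\otimes S}$ is a quasi-isomorphism. Tensoring with a nonnegative complex of free modules preserves quasi-isomorphisms [B, I.8], so the displayed map is one too.

An injection of sets acts on both sides by applying the augmentation to the omitted factors and permuting the others, with Koszul signs. The displayed map commutes with these operations.

Finally, $L^{\otimes S}=H_*(F^S)$ has zero differential. So the dual of the target is the direct sum over $q$ of the complexes $\operatorname{Hom}_A(P,H^q(F^S))$, shifted by $q$. Take cohomology in degree $i$. ∎

### Step 3: reading off the bounds

We have $H^*(F^S)=(k\oplus H)^{\otimes S}$, with $H$ in degree one. Inclusions of sets act by inserting factors $1\in k$. Sorting tensors by the positions of their factors from $H$ gives
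$$H^q(F^S)=\bigoplus_{T\subseteq S,\ |T|=q}H^q(F^T).\tag{4}$$
Exchanging two factors from $H$ introduces a sign, so
$$H^*(F^{a+s})_{\mathfrak S_s}=H^*(F^a)\otimes\bigl(\Lambda^0H\oplus\Lambda^1H\oplus\dots\oplus\Lambda^sH\bigr).\tag{5}$$
Here $h_1\wedge\dots\wedge h_m$ corresponds to the class of $h_1\otimes\dots\otimes h_m\otimes1\otimes\dots\otimes1$. The map from $s$ to $s+1$ appends a factor $1$, so in (5) it is the inclusion of summands. It is an isomorphism for $s\ge n$, because then $\Lambda^{s+1}H=0$.

Both (4) and (5) are $A$-equivariant. The functors $H^p(A;-)$ commute with finite direct sums. They also commute with $\mathfrak S_s$-coinvariants, which are split off by the averaging idempotent. By Lemma 2, therefore:

> $W$ is generated in degree $\le i$ and has stability degree $\le n$.

Since $W'(S)=W(S\sqcup\{o'\})$, replacing $a$ by $a+1$ shows that $W'$ also has stability degree $\le n$. The three claims about $V$ now follow.

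**Stability degree.** Let $a\ge0$ and $s\ge n\ge1$. Taking coinvariants is exact in characteristic zero, so Lemma 1 gives a commutative diagram with exact rows:
$$\begin{array}{ccccccc}
0&\to&(V_{a+s})_{\mathfrak S_s}&\to&(W_{a+s})_{\mathfrak S_s}&\to&(W'_{a+s})_{\mathfrak S_s}\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&(V_{a+s+1})_{\mathfrak S_{s+1}}&\to&(W_{a+s+1})_{\mathfrak S_{s+1}}&\to&(W'_{a+s+1})_{\mathfrak S_{s+1}}.
\end{array}$$
The middle and right vertical arrows are isomorphisms. Hence so is the left one.

**Finite generation.** Each $V(S)$ is finite-dimensional by the finiteness result of §1. We apply it to $\operatorname{Out}(F)$ if $S=\emptyset$, and to $A$, through Lemma 2, otherwise. Every nonempty set has the form $S\sqcup\{o\}$. The space $V(S\sqcup\{o\})=W(S)$ is spanned by the images of the spaces $W(T)=V(T\sqcup\{o\})$ with $T\subseteq S$ and $|T|\le i$. So $V$ is generated in degree $\le i+1$.

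**Weight.** There is nothing to prove for $s\le i$. For $s>i$, Lemma 1 embeds $V_s$ in $W_s$. Since $W$ is generated in degree $\le i$, the $\mathfrak S_s$-module $W_s$ is generated by vectors fixed by $\mathfrak S_{s-i}$. Each irreducible constituent of $W_s$ is a quotient of it, and so has a nonzero $\mathfrak S_{s-i}$-fixed vector. By the branching rule, its first row has length at least $s-i$.

This proves the theorem. ∎

**Remark.** The non-injective maps in Lemma 1 are what prevent a loss in the bound. The submodule of the constant FI-module $k$ supported on sets of size $\ge n+1$ has stability degree exactly $n+1$, although its shift has stability degree $n$.

**Remark.** Lemma 2 and (4) also show that the dimension is a polynomial in $s$ for every $s\ge1$:
$$\dim H^i(\Gamma_{n,s})=\sum_{q=0}^i\binom{s-1}{q}\dim H^{i-q}\bigl(\operatorname{Aut}(F_n);H^{\otimes q}\bigr).$$

## 3. Proof of the corollary

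Saied deduces the corollary from the theorem by quoting [CEF, Proposition 3.3.3 and Theorem 3.3.4], and the same citation applies here. For completeness, we give a direct deduction from classical character theory.

Let $s\ge n+i$, with $n\ge1$. The map $V_s\to V_{s+1}$ is injective by Lemma 1. Its image generates $V_{s+1}$ because $V$ is generated in degree $\le i+1\le s$.

For the multiplicities, let $s$ vary. Given an integer sequence $\mu=(\mu_0,\dots,\mu_\ell)$ with sum $s$, put
$$d(\mu)=\dim\,(V_s)_{\mathfrak S_{\mu_0}\times\dots\times\mathfrak S_{\mu_\ell}},$$
or $d(\mu)=0$ if some entry is negative. This is symmetric in the entries of $\mu$. The isomorphisms in the definition of stability degree are $\mathfrak S_a$-equivariant. So, for fixed $\mu_1,\dots,\mu_\ell$, the number $d(\mu)$ is constant for $\mu_0\ge n$.

Fix a partition $\lambda=(\lambda_1,\dots,\lambda_\ell)$. For $s\ge|\lambda|$, put $\lambda_0=s-|\lambda|$ and
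$$c_\lambda(s)=\sum_{\sigma\in\operatorname{Sym}\{0,\dots,\ell\}}\operatorname{sgn}(\sigma)\;d\bigl((\lambda_m-m+\sigma(m))_{m=0}^{\ell}\bigr).$$
By the Jacobi–Trudi formula and Frobenius reciprocity [M, I.3 and I.7], this is the multiplicity of $P(\lambda)_s$ in $V_s$ whenever $s\ge|\lambda|+\lambda_1$.

In each term, the zeroth entry is at least $s-|\lambda|$, and the other entries do not depend on $s$. Hence $c_\lambda(s)$ is a constant $c_\lambda$ for $s\ge|\lambda|+n$.

If $\lambda_1>n$, we may evaluate this constant at $s=|\lambda|+\lambda_1-1$. There $\lambda_0=\lambda_1-1$, so the terms cancel in pairs on exchanging $\sigma(0)$ and $\sigma(1)$. Thus $c_\lambda=0$, and $P(\lambda)_s$ never occurs in $V_s$. Together with the weight bound, this gives
$$V_s\cong\bigoplus_{|\lambda|\le i,\ \lambda_1\le n}P(\lambda)_s^{\oplus c_\lambda}\qquad\text{for all }s\ge n+i .$$

Finally, for each $\lambda$ there is a polynomial $f_\lambda\in\mathbb Q[X_1,\dots,X_{|\lambda|}]$ that gives the character of $P(\lambda)_s$ for all $s\ge|\lambda|+\lambda_1$ [M, I.7, Example 14]. So $\sum c_\lambda f_\lambda$ gives the character of $V_s$ for all $s\ge n+i$. ∎
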